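\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath}
\parskip\medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\par\noindent\textbf{Proof}\hspace{1em}}{\qed\bigskip}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\PG}{\mathsf{PG}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tp}{\mathsf{T}}
\def\qed{{\hfill\hphantom{.}\nobreak\hfill$\Box$}}

\begin{document}

\title{A short proof of the characterization of projective planes over quadratic 2-dimensional algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schillewaert and Van Maldeghem characterized, by three axioms, the Veronese representations in $\PG(8,\K)$ of the planes over the quadratic field extensions of $\K$, over $\K\times\K$ and over the dual numbers. Their proof combines three separate classifications and rests on several earlier characterization theorems. We give one elementary, self-contained proof, valid over every field. Projection from one of the given $3$-spaces exhibits an affine part of the point set as the graph of a map, and polarizing that map yields the multiplication of the algebra.
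\end{abstract}

\section{Introduction, Notation and Main Result}

\subsection{The Mazzocca-Melone axioms}

The aim of this paper is a short proof of the Main Result of Schillewaert and Van Maldeghem \cite{SV14}. We first recall their setting. Throughout, $\K$ is an arbitrary commutative field.

We consider three kinds of point sets $Q$ in a projective $3$-space: \emph{ovoids}; \emph{tubes}, which are cones over a plane oval with the vertex removed; and \emph{hypos}, which are hyperbolic quadrics. Ovoids and ovals are not assumed to be quadrics. We write $\overline Q$ for $Q$ together with its vertex, if it has one. A \emph{generator} is a line contained in $\overline Q$. For $y\in Q$, the lines through $y$ that are generators or meet $Q$ only in $y$ fill the \emph{tangent plane} $T_y(Q)$.

Let $X$ be a point set spanning $\PG(8,\K)$, and let $\Xi$ be a family of $3$-spaces, called \emph{members}. Suppose that the sets $X(\xi)=X\cap\xi$, $\xi\in\Xi$, are all ovoids, all tubes, or all hypos, and write $T_x(\xi)=T_x(X(\xi))$. Then $(X,\Xi)$ is a \emph{Hermitian}, \emph{Hjelmslevian} or \emph{Segrean Veronesean set}, respectively, if it satisfies the following axioms.
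\begin{itemize}
\item[(V1)] Every two points of $X$ belong to a common member.
\item[(V2)] The intersection of distinct members $\xi,\eta$ lies in $\overline{X(\xi)}\cap\overline{X(\eta)}$, and it does not consist of a vertex alone.
\item[(V3*)] For $x\in X$, the span $T_x$ of the planes $T_x(\xi)$, $x\in\xi\in\Xi$, has dimension at most $4$.
\end{itemize}
These are the axioms used in Sections 2, 3 and 7 of \cite{SV14}. The second half of (V2) is equivalent to the codimension condition stated there, because the intersection is at most a line. A variant (V3) of the last axiom is discussed in Section~\ref{sec:V3}. We denote by $\cG(X)$ the geometry with point set $X$ and line set $\Xi$.

Axioms of this kind originate with Mazzocca and Melone \cite{MM}, who treated finite quadric Veroneseans. The Hermitian case was settled for finite elliptic quadrics by Cooperstein, Thas and Van Maldeghem \cite{CTV}, and in general in \cite{SV12}. The paper \cite{SV14} quotes that result and classifies the other two kinds separately. It analyses their singular subspaces and then applies characterizations of Segre varieties \cite{Zan}, of cubic scrolls \cite{TV} and of quadric Veroneseans \cite{SV13}.

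Later work has moved to quadrics of higher dimension \cite{KSV,SV17,DSV}; the split classification \cite{SV17} takes the Segrean case from \cite{SV14}. De Schepper and Van Maldeghem \cite{DV} treat tubes of any dimension for $|\K|>2$, replacing (V3*) by the requirement that any two members meet. We know of no later proof of the Segrean or the Hjelmslevian case from the axioms above.

\subsection{Quadratic algebras and their planes}

By a \emph{quadratic algebra} we mean a $2$-dimensional commutative associative $\K$-algebra $V$ in which every element is a product. By Lemma~\ref{alg}, $V$ has an identity, so $V=\K\oplus\K\theta$ with $\theta^2-\alpha\theta+\beta=0$ and $\alpha,\beta\in\K$. According as this polynomial has $0$, $1$ or $2$ roots in $\K$, the algebra $V$ is a field, the ring of dual numbers, or $\K\times\K$. Let $\sigma$ be the automorphism with $\theta^\sigma=\alpha-\theta$. Then $N(v)=vv^\sigma$ and $\Tr(v)=v+v^\sigma$ lie in $\K$, and $v$ is invertible if and only if $N(v)\neq0$.

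A vector $d\in V^m$ is \emph{unimodular} if $cd\neq0$ for all nonzero $c\in V$. The points and lines of the plane $\cG(V)$ are the unimodular columns $(d_1,d_2,d_3)$ and rows $[a,b,c]$, respectively, up to invertible factors. Incidence means $ad_1+bd_2+cd_3=0$. Following \cite{SV14}, a \emph{$V$-set} is the image of the point set of $\cG(V)$ under one of four maps. Its members are the spans of the images of the lines.
\begin{enumerate}
\item \emph{Matrices.} Let $\cH$ be the $9$-dimensional $\K$-space of $3\times3$ matrices $M$ over $V$ with $M_{ii}\in\K$ and $M_{ji}=M_{ij}^\sigma$. Send $d$ to $\<\nu(d)\>$, where $\nu(d)=(d_id_j^\sigma)_{i,j}\in\cH$.
\item \emph{Reduction.} Send $d$ to the Grassmann point of the $2$-dimensional $\K$-subspace $Vd$ of $V^3\cong\K^6$.
\item \emph{Juxtaposition.} Realize $V$ as a unital algebra of $2\times2$ matrices over $\K$. Send $d$ to the Grassmann point of the row space of the $2\times6$ matrix $(d_1\,|\,d_2\,|\,d_3)$.
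\item \emph{Parametrization.} Fix $\zeta\in V\setminus\K$. Send $d$ to the point with the nine coordinates $N(d_i)$, $\Tr(d_i^\sigma d_{i+1})$, $\Tr(\zeta d_i^\sigma d_{i+1})$, with indices modulo $3$.
\end{enumerate}

\subsection{Main Result}

\textbf{Main Result} (Schillewaert and Van Maldeghem \cite{SV14})\textbf{.} \emph{Let $\K$ be any field.}
\begin{itemize}
\item[(1)] \emph{For a quadratic algebra $V$, the $V$-sets defined by matrices, by reduction and by juxtaposition are projectively equivalent. They are also equivalent to the one defined by parametrization if $V$ is neither the ring of dual numbers nor an inseparable field extension.}
\item[(2)] \emph{The $V$-set $(X,\Xi)$ defined by matrices is a Veronesean set, and $\cG(X)\cong\cG(V)$. If $V$ is a field, it is Hermitian. If $V=\K\times\K$, it is Segrean, and $X$ is the Segre variety $\cS_{2,2}$. If $V$ is the ring of dual numbers, it is Hjelmslevian, and $\cG(X)$ is a projective Hjelmslev plane of level $2$.}
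\item[(3)] \emph{Every Hermitian, Segrean or Hjelmslevian Veronesean set $(X,\Xi)$ in $\PG(8,\K)$ is projectively equivalent, as a pair, to the $V$-set defined by matrices for some quadratic algebra $V$. So, up to projectivity, the Segrean and the Hjelmslevian set are unique, and a Hermitian one is determined by a quadratic extension of $\K$.}
\end{itemize}

The substance lies in (3). Our proof starts from a hyperplane $H$ containing the tangent spaces at two points of a member $\xi$. The central step, Lemma~\ref{key}, uses the second point to show that projection from $\xi$ is injective wherever the member through the first point is transversal to $\xi$. It follows that $X\setminus H$ is the graph of a map $q:\K^4\to\K^4$, and $q(u+v)-q(u)-q(v)$ turns out to be the product of $V$. The three kinds of sets need substantially different arguments only in Lemma~\ref{exists}, which finds a suitable $H$. We do not classify singular subspaces, and we use no earlier characterization theorem.

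Several ingredients are known, although we prove all that we use. Lemma~\ref{basic}(a) is the Quadrangle Lemma of \cite{SV14,SV17}, and Lemma~\ref{basic}(c) is a form of their lemmas on singular planes. Projection from a member, as in Lemma~\ref{stereo}, is used in \cite{SV14}. The affine picture that results is that of Bruck and Bose \cite{BB}. Proposition~\ref{chart}(iii) is an analogue of Terracini's lemma, and the description by a quadratic map parallels Zak's treatment of the complex Severi varieties \cite{Zak}. The passage from a bilinear map to an algebra with identity is known as Kaplansky's trick \cite{Kap}.

Sections~\ref{sec:basic}--\ref{sec:alg} lead from the axioms to the algebra. Sections~\ref{sec:equiv} and~\ref{sec:direct} prove (1) and (2), and Section~\ref{sec:end} completes (3). The results of \cite{SV14} on ambient dimensions other than $8$ are not part of its Main Result, and we do not reprove them.

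\section{Basic properties of Veronesean sets}\label{sec:basic}

We identify a projective subspace with its underlying vector space, but ``$k$-space'' always refers to projective dimension. The line through points $x,y$ is written $xy$. An ovoid, tube or hypo $Q$ has the following evident properties.
\begin{itemize}
\item[(Q1)] A point $y\in Q$ is on $0$, $1$ or $2$ generators, respectively, and $T_y(Q)\cap\overline Q$ consists of $y$ and these generators. Every line of $\<Q\>$ through $y$ and not in $T_y(Q)$ contains exactly one more point of $Q$.
\item[(Q2)] If $G$ is a generator and $x\in Q\setminus G$, then some generator through $x$ meets $G$; in a tube they meet in the vertex. No three generators form a triangle.
\end{itemize}
Two distinct points are \emph{adjacent} if they lie on a generator, and \emph{distant} otherwise.

\begin{lemma}\label{graph}
Let $y$ and $y'=\<e\>$ be distant points of $Q$, and let $W=T_y(Q)\cap T_{y'}(Q)$. Then $\<Q\>=y\oplus W\oplus y'$, and there is a map $f:W\to y$ such that the points of $Q$ distant from $y$ are the $\<e+w+f(w)\>$, $w\in W$. For $w\neq0$ we have $f(w)=0$ if and only if $\<w\>\in\overline Q$. The map $f$ is not identically zero, and $y,e,W,f$ determine $Q$.
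\end{lemma}

\begin{proof}
The tangent planes are $y\oplus W$ and $y'\oplus W$, so the first assertion follows from (Q1). By (Q1) at $y'$, both $f(w)=0$ and $\<w\>\in\overline Q$ say that $\<e,w\>$ is a generator. This holds for at most two points $\<w\>$, so $f\neq0$. Joining these points to $y$ gives the generators through $y$. Hence $\overline Q$ is determined, and so is $Q$.
\end{proof}

Now let $(X,\Xi)$ be a Veronesean set, and let $\overline X$ be the union of all $\overline{X(\xi)}$. By (V2) we have $\overline X\cap\xi=\overline{X(\xi)}$, and two distinct members are disjoint or meet in a point of $X$ or in a common generator. In particular, two tubes share a generator if and only if they have the same vertex. Distant points $x,y\in X$ lie in a unique member $[x,y]$.

For $x\in X$ and $g\in\overline X\setminus\{x\}$, we write $x\perp g$ if the line $xg$ contains a point of $X\setminus\{x,g\}$. Then $xg$ is a generator, by (V1) and (Q1). The converse fails only for tubes with $|\K|=2$ and $g\in X$. As this exception does not depend on $x$, we have for $x,y\in X\setminus\{g\}$:
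\begin{equation}\label{perp}
\text{if $x\perp g$ and $yg$ is a generator, then $y\perp g$.}
\end{equation}

\begin{lemma}\label{basic}
\begin{itemize}
\item[\emph{(a)}] If $x,y\in X$ are distant, $x\perp g$ and $y\perp g$, then $g\in[x,y]$.
\item[\emph{(b)}] If $\xi\in\Xi$ and the line through distinct $x,x'\in X\setminus\xi$ meets $\xi$ in $u$, then $x\perp u$.
\item[\emph{(c)}] Let $x,x'\in X$ be adjacent and $g\in\overline X\setminus xx'$. If all points of $xg$ and $x'g$ other than $g$ are in $X$, then $u\perp g$ for every $u\in X\cap xx'$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Take third points $x'\in X\cap xg$ and $y'\in X\cap yg$. The line $x'y'$ meets $xy$ in a point other than $x,y$, hence outside $\overline X$. By (V2), a member through $x',y'$ equals $[x,y]$. So $[x,y]$ contains $g$.

(b) A member through $x,x'$ differs from $\xi$, so $u\in\overline X$ by (V2).

(c) The plane $\pi=\<x,x',g\>$ contains a triangle of generators, so it lies in no member. Let $s\neq u$ be a point of $xx'$; for tubes, take the vertex. Let $M\neq xx'$ be a line of $\pi$ through $s$ that misses $g$. It meets $xg$ and $x'g$ in two points of $X$. These are adjacent, since otherwise (a) would put $\pi$ in a member. So $M$ is a generator and $M\setminus\{s\}\subseteq X$. Hence $M\cap ug$ is a point of $X\setminus\{u,g\}$.
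\end{proof}

For $\xi\in\Xi$, let $\rho_\xi$ be the projection from $\xi$ onto a complementary $4$-space. For $\eta\in\Xi$ and $y\in X(\eta)$, let $\eta^y=X(\eta)\setminus T_y(\eta)$ be the set of points of $X(\eta)$ distant from $y$.

\begin{lemma}\label{stereo}
If $\xi\cap\eta=\{y\}$, then $\rho_\xi(T_y)$ is a line, and $\rho_\xi$ maps $\eta^y$ bijectively onto an affine plane with this line at infinity.
\end{lemma}

\begin{proof}
The planes $T_y(\xi)$ and $T_y(\eta)$ meet only in $y$, so they span $T_y$ by (V3*). On $\eta$, the map $\rho_\xi$ is projection from $y$. Now apply (Q1).
\end{proof}

\section{Projection from a member}\label{sec:proj}

A \emph{base} is a triple $(y_1,y_2,H)$, where $y_1,y_2\in X$ are distant and $H$ is a hyperplane containing $T_{y_1}$ and $T_{y_2}$. Given a base, we write
$$\xi=[y_1,y_2],\qquad \rho=\rho_\xi,\qquad W=T_{y_1}(\xi)\cap T_{y_2}(\xi).$$
Every distant pair belongs to a base: $T_{y_1}$ and $T_{y_2}$ share the line $W$, so they span at most a $7$-space. We have $\xi\subseteq H$ and $X\not\subseteq H$. Since $T_{y_i}\subseteq H$, every $x\in X\setminus H$ is distant from $y_i$, and
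\begin{equation}\label{cut}
[x,y_i]\cap H=T_{y_i}([x,y_i]),\qquad [x,y_i]^{y_i}=X([x,y_i])\setminus H.
\end{equation}
We call $x\in X\setminus H$ \emph{isolated} if no other point of $X\setminus\xi$ has the same image under $\rho$.

\begin{lemma}\label{key}
Let $i\in\{1,2\}$. A point $x\in X\setminus H$ is isolated if and only if $[x,y_i]\cap\xi=\{y_i\}$.
\end{lemma}

\begin{proof}
Say $i=1$, and put $\eta=[x,y_1]$. If $\eta\cap\xi$ is a generator, then (Q2) gives a point $g\in\xi$ with $x\perp g$, so $x$ is not isolated.

Now let $\eta\cap\xi=\{y_1\}$, and suppose that $\rho(x')=\rho(x)$ for another point $x'\in X\setminus\xi$. Then $x'\notin H$, and $xx'$ meets $\xi$ in a point $u$ with $x\perp u$. As $x$ is distant from $y_1$, we have $u\neq y_1$. Hence $u\notin\eta$ and $x'\notin\eta$. By (\ref{perp}) and Lemma~\ref{basic}(a), the line $y_1u$ is not a generator, so $u\in\xi^{y_1}$.

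We claim that $\eta'=[x',y_1]$ meets $\eta$ only in $y_1$. Otherwise $\eta\cap\eta'$ is a generator through $y_1$, and a generator of $\eta'$ through $x'$ meets it in a point $g\in H$, $g\neq y_1$. The line $xg$ is a generator too. Indeed, for tubes $g$ is the vertex of $\eta$; for hypos, if $x,g$ were distant, Lemma~\ref{basic}(a) would give $x'\in[x,g]=\eta$. Also $g\notin xx'$, since $xx'\cap\eta=\{x\}$. So Lemma~\ref{basic}(c) yields $u\perp g$. Since $y_1\perp g$, we get $g\in[u,y_1]=\xi$, contradicting $\eta\cap\xi=\{y_1\}$. This proves the claim.

Now project from $\eta$. By Lemma~\ref{stereo}, the images of $\xi^{y_1}$ and $(\eta')^{y_1}$ are affine planes with the same line at infinity. They share the point $\rho_\eta(u)=\rho_\eta(x')$, so they coincide. Hence $\rho_\eta(y_2)=\rho_\eta(z)$ for some $z\in(\eta')^{y_1}$, and $z\notin H$ by (\ref{cut}). By Lemma~\ref{basic}(b), $z$ is adjacent to $y_2$. This contradicts $T_{y_2}\subseteq H$.
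\end{proof}

A base is \emph{good} if it has an isolated point.

\begin{lemma}\label{exists}
There is a good base.
\end{lemma}

\begin{proof}
Suppose not. Then, for every base, every $x\in X\setminus H$ and $i=1,2$, the member $[x,y_i]$ shares with $\xi$ a generator through $y_i$. For ovoids this is absurd.

\textbf{Hypos.} Let $G$ be any generator, and choose a base with $G\subseteq\xi$ and $y_1,y_2\notin G$. Take $x\in X\setminus H$, and let $c$ be the point of the generator $[x,y_1]\cap\xi$ adjacent to $y_2$. By (\ref{cut}), every point of $cy_1$ other than $y_1$ is adjacent to a point of $X([x,y_1])\setminus H$. So we may take $x$ adjacent to $c$; in particular $T_c\not\subseteq H$. Then $[x,y_2]$ contains $cy_2$ by Lemma~\ref{basic}(a), and the situation is symmetric in $y_1,y_2$.

We may thus assume that $G$ meets $cy_1$, in a point $u\neq c,y_1$. Let $p\in X\setminus H$ be adjacent to $u$. By (Q2), $p$ is also adjacent to a point $u'$ of the generator $[p,y_2]\cap\xi$, and $u'\neq u$ because $u$ is distant from $y_2$. By Lemma~\ref{basic}(a) and (c), $uu'$ is a generator all of whose points are adjacent to $p$. It therefore misses $y_1$, so $uu'=G$ and $\<p,G\>\subseteq X$.

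Hence every generator lies in a plane contained in $X$. Let $\pi_i$ be such a plane through $cy_i$. Then $\pi_i\subseteq T_c\cap T_{y_i}$ and $\pi_i\cap\xi=cy_i$. By Lemma~\ref{basic}(a) we have $\pi_1\cap\pi_2\subseteq\xi$, so $\pi_1\cap\pi_2=\{c\}$. Now (V3*) gives $T_c=\<\pi_1,\pi_2\>\subseteq H$, a contradiction.

\textbf{Tubes.} Fix a base, and let $t$ be the vertex of $\xi$. For every $x\in X\setminus H$, both members $[x,y_i]$ have vertex $t$, and so $x\perp t$. Fix one such $x$ and put $\eta_i=[x,y_i]$. The members $\xi,\eta_1,\eta_2$ meet pairwise in the lines $ty_1,ty_2,tx$, so their span $S$ is at most a $6$-space. Any other member through $t$ shares a generator with each of them.

Let $|\K|>2$. A member not in $H$ has two distant points outside $H$, so it contains $t$ by Lemma~\ref{basic}(a). Take $z\in X\setminus S$, and join it by members to three pairwise distant points of $X(\eta_1)\setminus H$. These three members meet $\eta_1$ in distinct generators, none through $y_1$, and they meet each other in $tz$. So one of them contains none of $y_1,y_2,x$. It meets $\xi,\eta_1,\eta_2$ in three distinct generators and hence lies in $S$, contradicting $z\notin S$.

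Let $|\K|=2$. Each of the three generators of $\eta_2$ contains $y_2$ or a point of $X\setminus H$, and so lies in a unique member through $y_1$. Hence exactly three members contain $ty_1$. They span at most a $7$-space, so by (V1) some member through $y_1$ has a vertex $t'\neq t$. As the base was arbitrary, $t'y_1$ also lies in three members. We obtain two triples of tangent planes at $y_1$, all different from $\pi=\<y_1,t,t'\>$. There are at most three $3$-spaces in $T_{y_1}$ through $\pi$, and each contains at most two planes of either triple. So each triple occupies at least two of them, and some $3$-space contains a plane of each triple. These two planes share a line. Thus two tubes with different vertices share a generator, a contradiction.
\end{proof}

\begin{prop}\label{chart}
For a good base the following hold.
\begin{itemize}
\item[\emph{(i)}] The projection $\rho$ maps $X\setminus H$ bijectively onto the complement of $\rho(H)$.
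\item[\emph{(ii)}] For $x\in X\setminus H$, the space $T_x$ is a $4$-space disjoint from $\xi$. Every $y\in X(\xi)$ is distant from $x$, and $[x,y]\cap\xi=\{y\}$.
\item[\emph{(iii)}] For $y\in X(\xi)$, the image $L_y=\rho(T_y)$ is a line in $\rho(H)$. If $y,y'\in X(\xi)$ are distant, then $L_y$ and $L_{y'}$ are skew.
\end{itemize}
\end{prop}

\begin{proof}
Let $x$ be isolated, and put $\eta_i=[x,y_i]$ and $L_i=\rho(T_{y_i})$. By Lemma~\ref{key}, all points of $\eta_i^{y_i}$ are isolated. By Lemma~\ref{stereo}, they project onto the affine plane through $\rho(x)$ with $L_i$ at infinity.

We have $\eta_1\cap\eta_2=\{x\}$. Indeed, a common generator would meet $H$ in a point $g\neq y_1,y_2$. By (\ref{cut}), each $y_ig$ would be a second generator of $\eta_i$ through $g$, so that for tubes $g$ would be the vertex. Then $y_1\perp g$ and $y_2\perp g$, whence $g\in\xi\cap\eta_1=\{y_1\}$, a contradiction.

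As their points are isolated, the images of $\eta_1^{y_1}$ and $\eta_2^{y_2}$ share only $\rho(x)$. So $L_1,L_2$ are skew and span $\rho(H)$. The image of the set of isolated points is nonempty and closed under translations in the directions $L_1$ and $L_2$. It is therefore the whole complement of $\rho(H)$. Hence all points of $X\setminus H$ are isolated, and (i) holds.

Since $\eta_i=\<T_x(\eta_i),y_i\>$, the image of $T_x$ contains $\rho(\eta_1)$ and $\rho(\eta_2)$, which span the whole $4$-space. By (V3*), $T_x$ is a $4$-space disjoint from $\xi$. So no generator through $x$ meets $\xi$, and with (Q2) this gives (ii).

By Lemma~\ref{stereo}, $L_y$ is a line missing $\rho(x)$ for every $x\in X\setminus H$. By (i) it lies in $\rho(H)$, so $T_y\subseteq H$. Thus $(y,y',H)$ is again a good base, and $L_y,L_{y'}$ are skew by the above.
\end{proof}

\section{The algebra of a Veronesean set}\label{sec:alg}

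\begin{lemma}\label{alg}
A $2$-dimensional $\K$-algebra $V$ is quadratic if and only if it has an identity. In that case $\sigma$ is the only linear map $\tau:V\to V$ with $1^\tau=1$ and $vv^\tau\in\K$ for all $v\in V$.
\end{lemma}

\begin{proof}
An algebra with basis $1,\theta$ is commutative and associative, hence quadratic. For the converse we use Nakayama's lemma: if $I$ is an ideal of a commutative unital ring and $M=IM$ is a finitely generated module, then some element of $I$ acts on $M$ as the identity. Apply it to $I=M=V$, over the ring $\K\oplus V$ obtained by adjoining an identity.

Taking $v=\theta$ and $v=1+\theta$ shows that $\theta\theta^\tau$ and $\theta+\theta^\tau$ lie in $\K$. Now $\theta^2-(\theta+\theta^\tau)\theta+\theta\theta^\tau=0$ forces $\theta+\theta^\tau=\alpha$.
\end{proof}

Fix a good base and a point $o=\<e\>\in X\setminus H$, the \emph{origin}. With $A=T_o\cap H$, Proposition~\ref{chart} gives
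\begin{equation}\label{dec}
\K^9=o\oplus A\oplus\xi,\qquad H=A\oplus\xi.
\end{equation}
We let $\rho$ project onto $T_o=o\oplus A$. Then each $L_y$ is a $2$-dimensional subspace of $A=L_1\oplus L_2$, where $L_i=L_{y_i}$. There is a unique map $q:A\to\xi$ such that the points of $X\setminus H$ are spanned by the vectors
$$P(d)=e+d+q(d),\qquad d\in A.$$
By Lemma~\ref{stereo}, for $x=\<P(d)\>$ and $y\in X(\xi)$,
\begin{equation}\label{member}
[x,y]=\<P(d+L_y),\,y\>.
\end{equation}
The plane $T_o([o,y])$ lies in $T_o$ and spans $[o,y]$ together with $y$. So it equals $\rho([o,y])=o\oplus L_y$. The tangent plane of $[o,y]$ at $y$ is then $[o,y]\cap H=L_y\oplus y$. Hence
\begin{equation}\label{side}
[o,y]=o\oplus L_y\oplus y,\qquad T_y=L_y\oplus T_y(\xi),
\end{equation}
and the restriction of $q$ to $L_y$ is the map $f$ of Lemma~\ref{graph} for $X([o,y])$. In particular,
\begin{equation}\label{span}
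\<q(L_y)\>=y.
\end{equation}

\begin{lemma}\label{bilinear}
The formula $u*v=q(u+v)-q(u)-q(v)$ defines a bilinear map $L_1\times L_2\to W$. If $u*v=0$ with $u,v\neq0$, then $q(u)=q(v)=0$.
\end{lemma}

\begin{proof}
Fix $v\in L_2$ and let $\eta=[\<P(v)\>,y_1]$. For $u\in L_1$, equations (\ref{member}), (\ref{side}) and (\ref{span}) give
$$u+u*v=P(u+v)-P(v)-q(u)\in\eta\cap H\subseteq T_{y_1}=L_1\oplus T_{y_1}(\xi).$$
So $u*v\in T_{y_1}(\xi)$, and by symmetry $u*v\in W$. Hence $(\lambda u+u')*v-\lambda(u*v)-u'*v$ lies in $\eta\cap W=0$, for all $\lambda\in\K$ and $u,u'\in L_1$. This is linearity in $u$.

If $u*v=0$ and $u,v\neq0$, then $\<u\>$ lies in the distinct members $\eta$ and $[o,y_1]$. So $\<u\>\in\overline X$, and $q(u)=0$ by Lemma~\ref{graph}. The remaining assertions follow by symmetry.
\end{proof}

\begin{prop}\label{affine}
There are a quadratic algebra $V$ and linear identifications $\K^9=\cH$ and $A=V^2$ under which $P(d)=\nu(d,1)$ and $q(d)=\nu(d,0)$ for all $d\in A$.
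\end{prop}

\begin{proof}
Let $y_0\in X(\xi)$ be distant from $y_1$ and $y_2$; it exists because $f\neq0$ in Lemma~\ref{graph}. By Proposition~\ref{chart}(iii), $L_{y_0}=\{u+u^\tau:u\in L_1\}$ for a linear bijection $\tau:L_1\to L_2$. By (\ref{span}), we can choose $u_0\in L_1$ and $v_0=u_0^\tau$ such that
$$q(u_0+v_0)=q(u_0)+q(v_0)+u_0*v_0$$
spans $y_0$. Since $y_0$ lies in neither of the planes $y_i\oplus W$, the vectors $e_1=q(u_0)\in y_1$ and $e_2=q(v_0)\in y_2$ are nonzero.

By Lemma~\ref{bilinear}, the maps $u\mapsto u*v_0$ and $v\mapsto u_0*v$ are bijections of $L_1$ and $L_2$ onto $W$. Use them to identify these three spaces with one space $V$. Then $*$ becomes a multiplication on $V$ with identity $1=u_0*v_0$, and both $u_0$ and $v_0$ are identified with $1$. So $V$ is a quadratic algebra and $1^\tau=1$.

Write $q(u)=f_1(u)e_1$ on $L_1$ and $q(v)=f_2(v)e_2$ on $L_2$. The condition $q(u+u^\tau)\in y_0$ now reads
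$$uu^\tau=f_1(u)=f_2(u^\tau)\in\K.$$
By Lemma~\ref{alg} we have $\tau=\sigma$, so $f_1=f_2=N$. For $a_i\in\K$, $u\in L_1$, $v\in L_2$ and $w\in W$, identify
\begin{equation}\label{matrix}
a_1e_1+a_2e_2+a_3e+u+v+w\qquad\text{with}\qquad
\begin{pmatrix}a_1&w&u\\ w^\sigma&a_2&v^\sigma\\ u^\sigma&v&a_3\end{pmatrix}.
\end{equation}
Then $P(u+v)=\nu(u,v^\sigma,1)$ and $q(u+v)=\nu(u,v^\sigma,0)$. Finally, identify $u+v\in A$ with $(u,v^\sigma)\in V^2$.
\end{proof}

\section{Equivalence of the four constructions}\label{sec:equiv}

\begin{prop}
Part $(1)$ of the Main Result holds.
\end{prop}

\begin{proof}
\emph{Reduction.} The Grassmann point of $Vd$ is spanned by $d\wedge\theta d$. The space $\bigwedge^2_\K(V^3)$ is the direct sum of three copies of $\bigwedge^2_\K V$ and three copies of the algebra $V\otimes_\K V$. With $\delta=1\otimes\theta-\theta\otimes1$, the components of $d\wedge\theta d$ are
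$$d_i\wedge\theta d_i=N(d_i)(1\wedge\theta)\qquad\text{and}\qquad(d_i\otimes d_j)\delta\quad(i<j).$$
Now $(1\otimes\theta-\theta^\sigma\otimes1)\delta=1\otimes(\theta^2-\alpha\theta+\beta)=0$, so $(d_i\otimes d_j)\delta=(d_id_j^\sigma\otimes1)\delta$. The map $w\mapsto(w\otimes1)\delta=w\otimes\theta-w\theta\otimes1$ is injective. Hence $d\wedge\theta d$ is the image of $\nu(d)$ under a fixed injective linear map.

\emph{Juxtaposition.} The matrix $\theta$ is not scalar, so some row $r\in\K^2$ is independent of $r\theta$. Then $v\mapsto rv$ is a linear bijection $V\to\K^2$. Applied to each coordinate, it takes $Vd$ to the row space of $(d_1\,|\,d_2\,|\,d_3)$.

\emph{Parametrization.} We may take $\theta=\zeta$. The coordinates arise from $\nu(d)$ by keeping the diagonal and applying $w\mapsto(\Tr(w),\Tr(\theta w))$ to one entry of each conjugate pair. This linear map has determinant $\alpha^2-4\beta$. It is therefore bijective unless $V$ is the ring of dual numbers or an inseparable extension.
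\end{proof}

\section{A $V$-set is a Veronesean set}\label{sec:direct}

\begin{lemma}\label{plane}
Let $V$ be a quadratic algebra.
\begin{itemize}
\item[\emph{(a)}] Every non-unimodular vector of $V^m$ equals $cd$ with $d$ unimodular and $N(c)=0$. The group $\GL_m(V)$ is transitive on unimodular vectors.
\item[\emph{(b)}] The group $\GL_3(V)$ is transitive on the incident point-line pairs of $\cG(V)$. It moves any two distinct lines to $[0,0,1]$ and $[0,b,c]$ with $b\neq0$. Any two lines meet, and any two points are on a line.
\item[\emph{(c)}] Every line has a point with a coordinate equal to $1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) A proper nonzero ideal has the form $\K c$ with $c^\sigma c=0$. So a vector is unimodular exactly when its entries generate the ideal $V$, and otherwise it lies in $c\K^m$ for some $c$ with $N(c)=0$. Over a field or the dual numbers a unimodular vector has an invertible entry, which gives transitivity. Over $\K\times\K$, argue in each factor.

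(b) Move one line to $[0,0,1]$, and apply (a) to the first two coordinates of the point or of the other line. The two displayed lines share $(1,0,0)$. The last assertion follows by duality.

(c) As $\dim V=2$, two of the entries of $[a,b,c]$, say $a$ and $b$, generate the ideal $V$. So $ad_1+bd_2+c=0$ has a solution.
\end{proof}

\begin{prop}\label{direct}
The $V$-set $(X,\Xi)$ defined by matrices is a Veronesean set of the kind stated in the Main Result, and $\cG(X)\cong\cG(V)$.
\end{prop}

\begin{proof}
The matrices $\nu(w,1,0)$, $w\in V$, and those obtained by permuting coordinates span $\cH$. For $g\in\GL_3(V)$ we have $\nu(gd)=g\,\nu(d)\,(g^\sigma)^\tp$. So $\GL_3(V)$ acts linearly on $\cH$, preserving $(X,\Xi)$, and we may use the normal forms of Lemma~\ref{plane}. If $\<\nu(d)\>=\<\nu(1,0,0)\>$, then $d_1$ is invertible and $d_2=d_3=0$. Thus $\nu$ is injective on points.

The line $[0,0,1]$ gives the $3$-space $\xi$ of matrices with zero third row and column. For unimodular $d$, we have $\nu(d)\in\xi$ if and only if $d_3^\sigma d=0$, that is, $d_3=0$. In the notation of (\ref{matrix}), $X(\xi)$ lies on the quadric $a_1a_2=N(w)$. It contains all points of this quadric with $(a_1,a_2)\neq(0,0)$, as these are given by $\nu(w,1,0)$ and $\nu(1,w^\sigma,0)$. There are three cases.
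\begin{itemize}
\item If $V$ is a field, there are no other points, and the quadric is an ovoid.
\item For the dual numbers, the quadric is a cone over a conic. The remaining point is its vertex, which is not in $X$ because a unimodular vector has an invertible entry.
\item For $\K\times\K$, the quadric is a hypo. The two remaining points are given by $\nu(w,w^\sigma,0)$, with $w\neq0,1$ idempotent.
\end{itemize}

Axiom (V1) follows from Lemma~\ref{plane}(b). Let $\eta$ be the member given by $[0,b,c]$, $b\neq0$. Every $M\in\eta$ satisfies $[0,b,c]M=0$. On $\xi\cap\eta$ this means $ba_2=bw^\sigma=0$, so $a_2=N(w)=0$. Hence $\xi\cap\eta\subseteq\overline{X(\xi)}$, and by symmetry $\xi\cap\eta\subseteq\overline{X(\eta)}$. The intersection contains $\nu(1,0,0)$, so (V2) holds. In particular distinct lines give distinct members, and $\cG(X)\cong\cG(V)$.

For a point $d$, let $T(d)$ be the space of all $M\in\cH$ with $\ell M(m^\sigma)^\tp=0$ for all rows $\ell,m$ such that $\ell d=md=0$. This assignment commutes with $\GL_3(V)$. For $d=(1,0,0)$ it gives the $4$-space of matrices vanishing outside the first row and the first column. This space contains the tangent plane $a_2=0$ of $X(\xi)$ at $\<\nu(d)\>$. Transitivity on incident pairs now gives (V3*).
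\end{proof}

As in \cite{SV14}, a \emph{projective Hjelmslev plane of level $2$} is a geometry with an epimorphism onto a projective plane for which the following two statements and their duals hold. Two distinct points are always joined by a line, and this line is unique exactly when their images differ. The fibre of a point, with the nonempty traces of the lines, is an affine plane.

\begin{prop}
For $V=\K\times\K$, the $V$-set is the Segre variety $\cS_{2,2}$. For $V=\K[\epsilon]$ with $\epsilon^2=0$, the plane $\cG(V)$ is a projective Hjelmslev plane of level $2$.
\end{prop}

\begin{proof}
In the first case a unimodular $d$ is a pair $(p,p')$ of nonzero columns in $\K^3$. Taking first components identifies $\cH$ with the $3\times3$ matrices over $\K$, and $\nu(d)$ with $p(p')^\tp$. This is the Segre map.

In the second case, reduce modulo $\epsilon$. The common points of $[0,0,1]$ and $[0,b,c]$ are the points $(d_1,d_2,0)$ with $bd_2=0$. There is only one exactly when $b$ is invertible, that is, when the reduced lines differ. The fibre of $(1,0,0)$ consists of the points $(1,\lambda\epsilon,\mu\epsilon)$, $\lambda,\mu\in\K$. The lines meeting it are the $[k\epsilon,b,c]$ with $k\in\K$. Their traces are the affine lines $k+b_0\lambda+c_0\mu=0$, where $(b_0,c_0)\neq(0,0)$ is the reduction of $(b,c)$. Lemma~\ref{plane}(b) and the self-duality of $\cG(V)$ finish the proof.
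\end{proof}

This proves part (2) of the Main Result.

\section{A Veronesean set is a $V$-set}\label{sec:end}

We return to the setting of Section~\ref{sec:alg}. Let $(X',\Xi')$ be the $V$-set in $\cH=\K^9$. By Proposition~\ref{affine} we have $X\setminus H=X'\setminus H$, and it remains to recover the points in $H$ and the members. Let $\cL$ be the set of $2$-dimensional subspaces $L$ of $A$ for which $\<q(L)\>$ is a point.

\begin{lemma}\label{spread}
The map $L\mapsto\<q(L)\>$ is a bijection $\cL\to X(\xi)$ with inverse $y\mapsto L_y$, and the elements of $\cL$ cover $A$.
\end{lemma}

\begin{proof}
Since $q(cd)=N(c)q(d)$, we have $Vd\in\cL$ for every unimodular $d\in V^2$. These subspaces cover $A$ by Lemma~\ref{plane}(a). Conversely, let $L\in\cL$ and take $d\in L$ with $q(d)\neq0$. By Lemma~\ref{plane}(a), $d$ is unimodular, and to show $L=Vd$ we may assume $d=(1,0)$. For $(a,b)\in L$, both $q(a,b)$ and $q(a+1,b)$ are multiples of $q(d)$. So $ab^\sigma=(a+1)b^\sigma=0$, whence $b=0$ and $L=Vd$.

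By Proposition~\ref{direct}, our map is therefore a bijection $\cL\to X'(\xi)$. Now (\ref{span}) shows that $L_y\mapsto y$, and so $X(\xi)\subseteq X'(\xi)$. Both sets have the tangent planes $y_1\oplus W$ and $y_2\oplus W$. The inclusion then forces their maps $f$ in Lemma~\ref{graph} to agree, so $X(\xi)=X'(\xi)$.
\end{proof}

\begin{lemma}\label{members}
Every member through a point $x\in X\setminus H$ equals $[x,y]$ for some $y\in X(\xi)$. The members not contained in $H$ are determined by $X$ and the decomposition \emph{(\ref{dec})}.
\end{lemma}

\begin{proof}
By Proposition~\ref{chart}(ii), $\rho$ maps $T_x$ isomorphically onto $T_o$, and it takes $T_x([x,y])$ to $\<\rho(x),L_y\>$. By Lemma~\ref{spread}, these tangent planes cover $T_x$. A member $\eta$ through $x$ has a point in $T_x(\eta)\setminus\overline X$. This point lies in some $[x,y]$, so $\eta=[x,y]$ by (V2). By (\ref{member}), the members not in $H$ are thus the spaces $\<P(d+L),q(L)\>$ with $d\in A$ and $L\in\cL$.
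\end{proof}

The statements of these two lemmas do not involve coordinates. They apply to every Veronesean set with a good base and an origin.

\begin{prop}
We have $(X,\Xi)=(X',\Xi')$.
\end{prop}

\begin{proof}
Put $y_3=o$. In (\ref{matrix}), the points $y_1,y_2,y_3$ are given by the diagonal matrix units. Let $\{i,j,k\}=\{1,2,3\}$. In both Veronesean sets, $[y_i,y_j]$ consists of the matrices with zero $k$th row and column, and $T_{y_k}$ consists of the matrices vanishing outside the $k$th row and the $k$th column. For $X$ this follows from (\ref{side}) and $T_o=o\oplus A$, and for $X'$ from the proof of Proposition~\ref{direct}.

Let $H_k$ be the hyperplane $a_k=0$, so that $H_3=H$. By Lemma~\ref{key} with $x=y_k$, the triple $(y_i,y_j,H_k)$ is a good base of both sets. The origin $y_k$ yields the same decomposition (\ref{dec}) for both.

For $k=3$ the two sets have the same map $q$. By Lemma~\ref{spread} they have the same points $y$ in $\xi$ and the same spaces $L_y$. By (\ref{side}) they have the same members $[o,y]$, and by Lemma~\ref{graph} the same points in these members. By (V1) and Lemma~\ref{members}, these members cover both $X$ and $X'$. Hence $X=X'$.

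Now Lemma~\ref{members} shows, for each $k$, that $\Xi$ and $\Xi'$ have the same members not contained in $H_k$. By Lemma~\ref{plane}(c), no member of $\Xi'$ lies in all three $H_k$. So $\Xi'\subseteq\Xi$. Each member of $\Xi$ is the only one through two of its points, and these points lie in a member of $\Xi'$. Hence $\Xi=\Xi'$.
\end{proof}

This proves part (3), and completes the proof of the Main Result.

\section{A further remark on the third axiom}\label{sec:V3}

The introduction of \cite{SV14} also records the following local form of the third axiom, which comes from the earlier work on caps. We state it for ovoids.
\begin{itemize}
\item[(V3)] For $\eta\in\Xi$ and $x\in X\setminus\eta$, the planes $T_x([x,z])$, $z\in X(\eta)$, lie in a $4$-space $T(x,\eta)$.
\end{itemize}
The Segrean and Hjelmslevian sets of \cite{SV14} are classified under (V3*), but the Hermitian case is quoted from that earlier work. We therefore check that our proof covers the Hermitian case in either form.

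\begin{prop}
If $X$ spans $\PG(8,\K)$ and all $X(\xi)$ are ovoids, then \emph{(V1)}, \emph{(V2)} and \emph{(V3)} imply \emph{(V3*)}.
\end{prop}

\begin{proof}
Given $y_1\in X$, choose $\xi=[y_1,y_2]$ and $y_3\in X\setminus\xi$. Put $\eta=[y_2,y_3]$, $S=T(y_1,\eta)$ and $\rho=\rho_\xi$. Lemma~\ref{basic}(b) does not use (V3*), and it shows that $\rho$ is injective on $X\setminus\xi$. By (Q1), $\rho(\eta^{y_2})$ is an affine plane, with line at infinity $L_2$, say.

As in Lemma~\ref{stereo}, $L_1=\rho(S)$ is a line, and for $z\in\eta^{y_2}$ the set $[y_1,z]^{y_1}$ projects onto the affine plane through $\rho(z)$ with $L_1$ at infinity. By injectivity these affine planes are pairwise disjoint, so $L_1$ misses $\rho(\eta)$. Hence they fill the complement of $\<L_1,L_2\>$, which is the image of a hyperplane $H$. Thus $T_{y_1}([y_1,x])\subseteq S$ for all $x\in X\setminus H$, in particular for $x=y_3$.

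Now let $x\in X\setminus[y_1,y_3]$. The ovoid $X([x,y_3])$ misses $y_1$ and has two points outside $H$. These give two tangent planes at $y_1$ that span both $S$ and $T(y_1,[x,y_3])$. So $T_{y_1}([y_1,x])\subseteq S$ again, and $T_{y_1}=S$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} R.~H.~Bruck and R.~C.~Bose, The construction of translation planes from projective spaces, \emph{J. Algebra} \textbf{1} (1964), 85--102.

\bibitem{CTV} B.~Cooperstein, J.~A.~Thas and H.~Van Maldeghem, Hermitian Veroneseans over finite fields, \emph{Forum Math.} \textbf{16} (2004), 365--381.

\bibitem{DSV} A.~De Schepper, J.~Schillewaert and H.~Van Maldeghem, A uniform characterisation of the varieties of the second row of the Freudenthal--Tits magic square over arbitrary fields, \emph{J. Comb. Algebra} \textbf{7} (2023), 227--282.

\bibitem{DV} A.~De Schepper and H.~Van Maldeghem, Veronese representation of projective Hjelmslev planes over some quadratic alternative algebras, arXiv:2001.03395.

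\bibitem{Kap} I.~Kaplansky, Infinite-dimensional quadratic forms admitting composition, \emph{Proc. Amer. Math. Soc.} \textbf{4} (1953), 956--960.

\bibitem{KSV} O.~Krauss, J.~Schillewaert and H.~Van Maldeghem, Veronesean representations of Moufang planes, \emph{Michigan Math. J.} \textbf{64} (2015), 819--847.

\bibitem{MM} F.~Mazzocca and N.~Melone, Caps and Veronese varieties in projective Galois spaces, \emph{Discrete Math.} \textbf{48} (1984), 243--252.

\bibitem{SV12} J.~Schillewaert and H.~Van Maldeghem, Hermitian Veronesean caps, in \emph{Buildings, Finite Geometries and Groups}, Springer Proc. Math. \textbf{10} (2012), 175--191.

\bibitem{SV13} J.~Schillewaert and H.~Van Maldeghem, Quadric Veronesean caps, \emph{Bull. Belg. Math. Soc. Simon Stevin} \textbf{20} (2013), 19--25.

\bibitem{SV14} J.~Schillewaert and H.~Van Maldeghem, Projective planes over quadratic 2-dimensional algebras, \emph{Adv. Math.} \textbf{262} (2014), 784--822. Section numbers refer to arXiv:1206.3021.

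\bibitem{SV17} J.~Schillewaert and H.~Van Maldeghem, On the varieties of the second row of the split Freudenthal--Tits Magic Square, \emph{Ann. Inst. Fourier} \textbf{67} (2017), 2265--2305.

\bibitem{TV} J.~A.~Thas and H.~Van Maldeghem, Generalized Veronesean embeddings of projective spaces, \emph{Combinatorica} \textbf{31} (2011), 615--629.

\bibitem{Zak} F.~L.~Zak, \emph{Tangents and Secants of Algebraic Varieties}, Transl. Math. Monogr. \textbf{127}, Amer. Math. Soc., 1993.

\bibitem{Zan} C.~Zanella, Universal properties of the Corrado Segre embedding, \emph{Bull. Belg. Math. Soc. Simon Stevin} \textbf{3} (1996), 65--79.

\end{thebibliography}

\end{document}
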